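# A short bijective proof of Lin's ascent symmetry for inversion sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin conjectured that $\operatorname{asc}$ on $\mathbf I_n(\ge,\ne,>)$ has the same distribution as $n-1-\operatorname{asc}$ on $\mathbf I_n(>,\ne,\ge)$. The known proofs use either the kernel method or a bijection verified by a long case analysis. We give a short, self-contained bijective proof that includes the refinements of Chen and Lin. We encode the sequences by marked noncrossing partitions, and the symmetry becomes complementation of a subset. The same encoding proves Chen and Lin's $\gamma$-expansion for $\mathbf I_n(>,\ne,>)$ and refines it by descent tops.

## 1. Introduction

For $n\ge1$, let $\mathbf I_n$ be the set of integer sequences $e=e_1\cdots e_n$ with $0\le e_i<i$. A sequence *avoids* a pattern if none of its subsequences is order isomorphic to that pattern. Put $\operatorname{Asc}(e)=\{i:e_i<e_{i+1}\}$ and $\operatorname{asc}(e)=|\operatorname{Asc}(e)|$. Let $\operatorname{Dt}(e)$ be the multiset of *descent tops*, the entries $e_i$ with $e_i>e_{i+1}$.

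We consider four classes. Each is given by its forbidden patterns and in the notation of Martinez and Savage [7]:

$$
\begin{aligned}
\mathcal A_n&=\mathbf I_n(201,210,110)=\mathbf I_n(\ge,\ne,>),&
\mathcal B_n&=\mathbf I_n(201,210,101)=\mathbf I_n(>,\ne,\ge),\\
\mathcal C_n&=\mathbf I_n(201,210,100)=\mathbf I_n(>,-,>),&
\mathcal D_n&=\mathbf I_n(201,210)=\mathbf I_n(>,\ne,>).
\end{aligned}
$$

**Theorem 1** (Chen and Lin [2, Theorems 1.2 and 1.3, Corollary 1.4]).

(a) *There is an explicit bijection $\mathcal A_n\to\mathcal C_n$ that preserves $\operatorname{Asc}$.*

(b) *There is an explicit bijection $\Phi:\mathcal C_n\to\mathcal B_n$ with*
$$\operatorname{Dt}(\Phi(e))=\operatorname{Dt}(e),\qquad \operatorname{asc}(\Phi(e))=n-1-\operatorname{asc}(e).$$
*It restricts to an involution of $\mathcal B_n\cap\mathcal C_n=\mathbf I_n(>,-,\ge)$.*

Composing the two maps proves the identity conjectured by Lin [3]:
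$$\sum_{e\in\mathcal A_n}x^{\operatorname{asc}(e)}=\sum_{e\in\mathcal B_n}x^{n-1-\operatorname{asc}(e)}.$$

Call $e$ *reduced* if $\operatorname{Asc}(e)$ contains neither $n-1$ nor two consecutive integers. Write $q^{\operatorname{Dt}(e)}=\prod_{t\in\operatorname{Dt}(e)}q_t$, with multiplicities.

**Theorem 2.** *For $X=\mathcal D_n$ and for $X=\mathcal B_n\cap\mathcal C_n$,*
$$\sum_{e\in X}q^{\operatorname{Dt}(e)}x^{\operatorname{asc}(e)}
=\sum_{\substack{e\in X\\ e\text{ reduced}}}q^{\operatorname{Dt}(e)}x^{\operatorname{asc}(e)}(1+x)^{n-1-2\operatorname{asc}(e)}.$$

### Previous proofs

Andrews and Chern [1] first proved Lin's identity, using the kernel method. Mansour and Shattuck [6] gave another kernel-method proof, which also tracks descents.

The only bijective proof I know is that of Chen and Lin [2]. For (a), they show that a bijection from [7] preserves ascents. Most of their work is in (b). They sort the entries into several types and move entries left or right one at a time, changing their values on the way. A long case analysis shows that these moves preserve the class and commute [2, Propositions 2.5 and 2.6, Lemma 2.8]. They then compose the resulting involution with a bijection of Burstein.

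With all $q_t=1$, Theorem 2 is due to Lin and Kim [4, 5] for $\mathcal B_n\cap\mathcal C_n$, and is [2, Theorem 1.6] for $\mathcal D_n$. The latter proof passes to permutations by the Baril–Vajnovszki code and applies the Foata–Strehl action.

### What is new

The main contribution is a new bijection for Theorem 1(b). We give $\mathcal B_n$ and $\mathcal C_n$ the same set of codes. One component of a code is an arbitrary subset of a set determined by the other components, and $\Phi$ complements this subset. There is no sequence of moves to analyse and no commutation lemma to prove.

The same encoding gives Theorem 2 without permutations. To my knowledge, its refinement by descent tops is new. For Theorem 1(a) we keep the map of [7] and verify it from scratch.

The three lemmas in Section 2 are versions of known facts. The description of $\mathcal D_n$ in Lemma 3 is essentially that of Pantone [9, §2]. Lemma 4 is the classical correspondence between Łukasiewicz paths and noncrossing partitions [8, Lecture 9]. Lemma 5 is a variant of the Boolean decomposition of Simion and Ullman [10]. We prove all three, so no outside result is used.

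## 2. Segments and partitions

Cut $e\in\mathbf I_n$ just before each entry that is strictly larger than all earlier entries. Call the pieces *segments*. The first entry of a segment is its *top*. No entry in the segment or before it exceeds the top.

The first segment consists of zeros, and the step from one segment to the next is always an ascent. A segment is *mixed* if it is not constant.

**Lemma 3.** *Let $t_1<\dots<t_m$ be the tops of the mixed segments of $e\in\mathbf I_n$. Then $e$ lies in $\mathcal D_n$, $\mathcal B_n$ or $\mathcal C_n$ if and only if the following hold for the corresponding row of the table.*

- *The $i$-th mixed segment contains exactly one value $b_i$ smaller than $t_i$, and has the form shown.*
- *For $2\le i\le m$, either $t_{i-1}<b_i<t_i$ or $b_i$ is an exceptional value shown.*

| Class | Form of the $i$-th mixed segment | Exceptional values of $b_i$ |
|---|---|---|
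| $\mathcal D_n$ | no further restriction | $b_{i-1}$ and $t_{i-1}$ |
| $\mathcal B_n$ | $t_i\cdots t_i\,b_i\cdots b_i$ | $b_{i-1}$ |
| $\mathcal C_n$ | $t_i\cdots t_i\,b_i\,t_i\cdots t_i$ (the last run may be empty) | $t_{i-1}$ |

*Proof.* Consider the subsequences $(t,b,z)$ in which $t$ is the top of a segment, $b<t$ is an entry of that segment, and $z$ is any entry of $e$ after $b$. Such a triple is an occurrence of $201$ or $210$ if $b\ne z<t$, of $101$ if $z=t$, and of $100$ if $z=b$. Conversely, any occurrence $(y,b,z)$ of one of these four patterns has $b<y\le t$, where $t$ is the top of the segment of $b$. Hence:

- $e\in\mathcal D_n$ if and only if every triple has $z=b$ or $z\ge t$;
- $e\in\mathcal B_n$ if and only if every triple has $z=b$ or $z>t$;
- $e\in\mathcal C_n$ if and only if every triple has $z\ge t$.

Taking $z$ in the same segment as $b$ gives the first condition of the lemma. Taking $(t,b,z)=(t_{i-1},b_{i-1},b_i)$ gives the second.

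These conditions also suffice. For $j\ge i+2$ they give $b_j=b_{j-1}$ or $b_j\ge t_{j-1}>t_i$. So every entry after the $i$-th mixed segment equals $b_{i+1}$ or exceeds $t_i$, and the remaining triples impose nothing new. ∎

The *shape* of $e$ is the list $(a_1,c_1),\dots,(a_r,c_r)$ of the tops and lengths of all its segments. It satisfies
$$0=a_1<\dots<a_r,\qquad c_j\ge1,\qquad \sum_jc_j=n,\qquad a_j\le c_1+\dots+c_{j-1}.\tag{1}$$
Conversely, given (1), choose for each $j$ a word of length $c_j$ over $\{0,\dots,a_j\}$ that begins with $a_j$. These words are the segments of a member of $\mathbf I_n$.

A set partition is *noncrossing* if there are no points $u<v<u'<v'$ with $u,u'$ in one block and $v,v'$ in another. Equivalently, if consecutive points of each block are joined by arcs above the number line, no two arcs cross.

Let $\mathcal P_n$ be the set of noncrossing partitions of $\{0,\dots,n\}$ in which $0$ and $n$ share a block. The *shape* of $\pi\in\mathcal P_n$ is the list of pairs $(\min K,\,|K\setminus\{n\}|)$ over its blocks $K$, ordered by their minima.

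**Lemma 4.** *Taking the shape is a bijection from $\mathcal P_n$ to the lists satisfying* (1).

*Proof.* Deleting $n$ identifies $\mathcal P_n$ with the noncrossing partitions of $\{0,\dots,n-1\}$, and we work with these. Their shapes satisfy (1), because the $a_j$ points below $a_j$ lie in the first $j-1$ blocks.

Now fix a list satisfying (1). The block with the largest minimum must be an interval, since a point in a gap would belong to a block that starts earlier and crosses it. So this block is $\{a_r,\dots,a_r+c_r-1\}$, which fits because $a_r+c_r\le n$. Deleting or inserting this interval, and renumbering the later points, changes no other minimum and creates no crossing. Existence and uniqueness follow by induction on $r$. ∎

A *frame* is a member of $\mathcal P_n$ with no singleton block. A point of a frame is *inner* if it is neither the minimum nor the maximum of its block. To *detach* a point is to make it a singleton.

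**Lemma 5.** *Detaching a set $S$ of inner points from a frame $F$ gives a member of $\mathcal P_n$. Every $\pi\in\mathcal P_n$ arises from exactly one pair $(F,S)$.*

*Proof.* Detaching creates no crossing and keeps both ends of each block together. So the result lies in $\mathcal P_n$, and $S$ is its set of singletons.

Let $v$ be a singleton of $\pi\in\mathcal P_n$. Since $0$ and $n$ share a block, some arc passes over $v$. Let $(u,w)$ be the innermost one. Adding $v$ to the block of $u$ replaces this arc by $(u,v)$ and $(v,w)$, and creates no crossing. Repeating this step gives a frame in which the former singletons are inner.

For uniqueness, suppose that $\pi$ arises from $(F,S)$, and take $v,u,w$ as above. What remains in $\pi$ of the $F$-block of $v$ has an arc $(u',w')$ over $v$. If this arc were not $(u,w)$, then $u'<u<v<w$ would be a crossing in $F$. So each singleton can rejoin only one block. ∎

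By Lemmas 4 and 5, each $e\in\mathbf I_n$ determines a partition $\pi\in\mathcal P_n$ of the same shape, and hence a pair $(F,S)$. **Write the segment with top $t$, from left to right, on the points of the block of $\pi$ with minimum $t$.** Write an extra $0$ on the point $n$.

If $F$ has $k$ blocks, then it has $n+1-2k$ inner points, and $e$ has $k+|S|$ segments. Therefore
$$\operatorname{asc}(e)=k-1+|S|+\#\{\text{ascents inside segments}\}.\tag{2}$$

## 3. Proof of Theorem 1(b)

For $e$ in $\mathcal B_n$ or $\mathcal C_n$, mark the point that carries the first $b_i$ of the $i$-th mixed segment, for each $i$. List the values $b_i$, writing $*$ in place of an exceptional value. By Lemmas 3–5, each of the two classes is then in bijection with the same set of *codes* $(F,M,S,\beta)$:

- $F$ is a frame.
- $M$ is a set of marked points, at most one in each block of $F$. No block minimum and no point in the block of $0$ is marked. Let $t_1<\dots<t_m$ be the minima of the blocks with a mark.
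- $S$ is an arbitrary subset of the set $U$ of unmarked inner points of $F$.
- $\beta=(\beta_1,\dots,\beta_m)$, where $0\le\beta_1<t_1$, and for $i\ge2$ either $t_{i-1}<\beta_i<t_i$ or $\beta_i=*$.

To decode, detach $S$ and recover $b_1,\dots,b_m$ in order, reading $*$ as $b_{i-1}$ for $\mathcal B_n$ and as $t_{i-1}$ for $\mathcal C_n$. Fill each unmarked block with its minimum. In the $i$-th marked block, write $t_i$ before the mark and $b_i$ on the mark. After the mark, write $b_i$ for $\mathcal B_n$ and $t_i$ for $\mathcal C_n$. Read the blocks in order of their minima, omitting the point $n$. Call the resulting sequences $B(F,M,S,\beta)$ and $C(F,M,S,\beta)$.

Define the bijection $\Phi:\mathcal C_n\to\mathcal B_n$ by
$$\boxed{\ \Phi\big(C(F,M,S,\beta)\big)=B(F,M,U\setminus S,\beta).\ }$$

Both sequences have descent tops $t_1,\dots,t_m$, each occurring once.

Suppose that $F$ has $k$ blocks and $d$ marked inner points, so $|U|=n+1-2k-d$. In $\mathcal B_n$, no segment contains an ascent. In $\mathcal C_n$, a mixed segment contains one ascent if its mark is inner, and none otherwise. By (2),
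$$\operatorname{asc}(e)+\operatorname{asc}(\Phi(e))=(k-1+|S|+d)+(k-1+|U|-|S|)=n-1.$$

Finally, under either coding, $\mathcal B_n\cap\mathcal C_n$ corresponds to the codes with $d=0$ and no $*$. The two decodings agree on these codes, so $\Phi$ restricts to an involution of $\mathcal B_n\cap\mathcal C_n$. ∎

**Example.** The sequence $e=00\,|\,2212\,|\,3\,|\,552\in\mathcal C_{10}$ has $4$ ascents and $\beta=(1,*)$. Its partition, with marks underlined, is
$$\{0,1,10\},\quad\{2,4,\underline8,9\},\quad\{3\},\quad\{5,6,\underline7\}.$$
The frame puts $3$ in the block of $2$, so $U=\{1,3,4,6\}$ and $S=\{3\}$. Detaching $\{1,4,6\}$ instead gives
$$\{0,10\},\quad\{1\},\quad\{2,3,\underline8,9\},\quad\{4\},\quad\{5,\underline7\},\quad\{6\}.$$
Thus $\Phi(e)=0\,|\,1\,|\,2211\,|\,4\,|\,51\,|\,6$, which has $5$ ascents. Both sequences have descent tops $\{2,5\}$.

## 4. Proof of Theorem 1(a)

For $e\in\mathbf I_n$, put $H_j=\max(e_1,\dots,e_j)$ and $L_j=\min(e_j,\dots,e_n)$. Call a position $j$ *free* if $e_i\ge e_j\ge e_l$ for some $i<j<l$. Equivalently, $1<j<n$, $H_{j-1}=H_j$ and $L_j=L_{j+1}$.

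Replacing a free entry $e_j$ by any value in $[L_j,H_j]$ changes neither $H$ nor $L$. So it gives a member of $\mathbf I_n$ with the same free positions. These changes divide $\mathbf I_n$ into equivalence classes. Each class has exactly one *lowered* member, with $e_j=L_j$ at every free $j$, and exactly one *raised* member, with $e_j=H_j$ at every free $j$. By the definitions:

- $e$ is lowered if and only if no $i<j<l$ have $e_i\ge e_j>e_l$, that is, $e$ avoids $110$ and $210$;
- $e$ is raised if and only if no $i<j<l$ have $e_i>e_j\ge e_l$, that is, $e$ avoids $100$ and $210$.

Send the lowered member of each class to the raised member. It remains to show that, for $e$ lowered or raised, the class of $e$ determines both $\operatorname{Asc}(e)$ and whether $e$ contains $201$.

*Ascents.* We claim that $j\in\operatorname{Asc}(e)$ if and only if $H_j<H_{j+1}$ or $L_j<L_{j+1}$. Either inequality forces $e_j<e_{j+1}$. If $e_j<e_{j+1}$ and neither holds, then $e_i\ge e_{j+1}>e_j\ge e_l$ for some $i<j$ and $l>j+1$. In that case $e$ is neither lowered nor raised.

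*The pattern $201$.* Suppose that the values $y,b,z$ form a $201$. Take the first copy of $y$ and the last copies of $b$ and $z$. Since $e$ avoids $210$, they still appear in the order $y,b,z$. For the same reason, this $y$ has no larger entry before it, and neither this $b$ nor this $z$ has a smaller entry after it. So none of the three positions is free, and the whole class shares this occurrence. ∎

## 5. Proof of Theorem 2

For $e\in\mathcal D_n$, now mark every point whose entry differs from the entry on the previous point of its block in $\pi$. By Lemmas 3–5, this puts $\mathcal D_n$ in bijection with the following data:

- a frame $F$;
- any set of marked points avoiding the block minima and the block of $0$;
- any set $S$ of unmarked inner points;
- values $b_1,\dots,b_m$ allowed by Lemma 3, where $t_1<\dots<t_m$ are the minima of the blocks containing marks.

The marks in a block record descents and ascents alternately, beginning with a descent. So a block with minimum $t$ and $j$ marks contains $\lfloor j/2\rfloor$ ascents and $\lceil j/2\rceil$ descents, and each of these descents has top $t$.

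Call a block of $F$ *odd* if it has an odd number of marked inner points. Divide $\mathcal D_n$ into classes by fixing all the data except for these independent yes-or-no choices:

1. for each unmarked inner point, whether to detach it;
2. for each odd block, whether to mark its maximum.

No choice changes which blocks contain marks, so the values $b_i$ remain allowed. No choice changes $\operatorname{Dt}$. By (2), each "yes" adds exactly one ascent.

Let $e^\circ$ be the member of a class for which every answer is "no". Suppose that its frame has $k$ blocks, $d$ marked inner points and $h$ odd blocks. Then $\operatorname{asc}(e^\circ)=k-1+(d-h)/2$, and the number of choices is
$$(n+1-2k-d)+h=n-1-2\operatorname{asc}(e^\circ).$$
So the class contributes
$$q^{\operatorname{Dt}(e^\circ)}x^{\operatorname{asc}(e^\circ)}(1+x)^{n-1-2\operatorname{asc}(e^\circ)}$$
to the left side of Theorem 2.

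It remains to see that $e^\circ$ is the unique reduced member of its class. In $\mathcal D_n$, every ascent ends on an entry equal to the top of its segment. The ascent is therefore followed by another ascent, or ends $e$, exactly when that entry is the last of its segment. This happens exactly when the segment is a single entry and is not the first segment, or when the segment ends in $b_it_i$. These two cases are precisely the "yes" answers of types 1 and 2.

This proves the theorem for $\mathcal D_n$. The set $\mathcal B_n\cap\mathcal C_n$ consists of the sequences with no marked inner point and no exceptional $b_i$. It is a union of classes, so the theorem holds for it too. ∎

## References

[1] G. E. Andrews and S. Chern, A proof of Lin's conjecture on inversion sequences avoiding patterns of relation triples, *J. Combin. Theory Ser. A* 179 (2021), 105388.

[2] J. N. Chen and Z. Lin, Combinatorics of the symmetries of ascents in restricted inversion sequences, arXiv:2112.04115 (2021).

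[3] Z. Lin, Patterns of relation triples in inversion and ascent sequences, *Theoret. Comput. Sci.* 804 (2020), 115–125.

[4] Z. Lin and D. Kim, A sextuple equidistribution arising in pattern avoidance, *J. Combin. Theory Ser. A* 155 (2018), 267–286.

[5] Z. Lin and D. Kim, Refined restricted inversion sequences, *Ann. Comb.* 25 (2021), 849–875.

[6] T. Mansour and M. Shattuck, Further enumeration results concerning a recent equivalence of restricted inversion sequences, *Discrete Math. Theor. Comput. Sci.* 24:1 (2022), doi:10.46298/dmtcs.8330.

[7] M. A. Martinez and C. D. Savage, Patterns in inversion sequences II: inversion sequences avoiding triples of relations, *J. Integer Seq.* 21 (2018), Article 18.2.2.

[8] A. Nica and R. Speicher, *Lectures on the Combinatorics of Free Probability*, Cambridge University Press, 2006.

[9] J. Pantone, The enumeration of inversion sequences avoiding the patterns 201 and 210, arXiv:2310.19632 (2023).

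[10] R. Simion and D. Ullman, On the structure of the lattice of noncrossing partitions, *Discrete Math.* 98 (1991), 193–206.
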